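\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{propo}[theo]{\bf Proposition}
\newtheorem{lemma}[theo]{\bf Lemma}
\newtheorem{coro}[theo]{\bf Corollary}

\newcommand{\fb}{\operatorname{fb}}
\newcommand{\hs}{\operatorname{hs}}
\newcommand{\vs}{\operatorname{vs}}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ce}{\mathcal C^{\rm even}}
\newcommand{\Co}{\mathcal C^{\rm odd}}

\begin{document}

\title[Sign-imbalance of partition shapes]{Minimal vanishing sums and a formula for the sign-imbalance of partition shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sign-imbalance of a partition shape is the number of its even standard Young tableaux minus the number of its odd ones. Sj\"ostrand proved that the imbalances sum to zero over certain classes of shapes with a common fourling body, and asked for the best version of that theorem. We split each of his classes in two when the number of squares is even. We also prove that this is optimal: for every choice of the other parameters there are infinitely many bodies for which no non-empty proper part of the class has sum zero.

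The proof of optimality rests on an explicit formula for the sign-imbalance of an arbitrary shape. This formula settles a conjecture of Eremenko and Gabrielov, as well as Stanley's extension of it to symmetric functions.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Reading a standard Young tableau row by row gives a permutation, and hence a sign. The sum of these signs over all tableaux of a shape $\lambda$ is the sign-imbalance $I_\lambda$. It has been easier to understand sums of imbalances than the imbalances themselves. The main theorem of Sj\"ostrand \cite{sjo} says roughly this:

{\em Fix a non-empty shape built from $2\times2$ blocks, and attach a thin strip to it in all possible ways, prescribing the size of the strip and how many horizontal and vertical dominoes fit in it. Then the imbalances sum to zero.}

His example starts from $(4,4)$ and consists of the following seven shapes.
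\[
\begin{array}{c|ccc|cccc}
\lambda&651&6411&44211&75&552&5421&4431\\ \hline
I_\lambda&5&2&-7&5&2&-5&-2
\end{array}
\]
We have sorted them by the parity of the first row that sticks out of $(4,4)$, and each of the two groups has sum zero. We will see that this always happens when the number of squares is even, and that no further subdivision works in general (theorems~\ref{theo:halves} and~\ref{theo:optimal}).

The first claim follows from linear relations between shapes with the same black squares in a chess colouring. For the second we must compute individual imbalances. The formula that does this, theorem~\ref{theo:formula}, holds for all shapes and is probably the most useful result of the paper.

\section{Preliminaries}
\noindent
We follow the terminology of \cite{sjo}. An {\bf $n$-shape} $\lambda$ is the diagram of a partition of $n$, and $\lambda'$ is its conjugate. The square $(r,c)$ lies in row $r$ and column $c$. The {\bf sign} of a tableau is the sign of the word formed by its rows, read from left to right starting with the top row. The {\bf sign-imbalance} $I_\lambda$ is the sum of the signs of the standard Young tableaux (SYTs) on $\lambda$, and $\lambda$ is {\bf sign-balanced} if $I_\lambda=0$.

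The square $(r,c)$ is {\bf black} if $r+c$ is even and {\bf white} otherwise. The {\bf excess} of a shape is its number of black squares minus its number of white squares. We call a shape {\bf admissible} if its excess is $0$ or $1$. Removing dominoes from a shape as long as possible leaves a staircase, the {\bf core}, with the same excess. Thus the admissible shapes are those with core $\emptyset$ or $(1)$.

The {\bf fourling body} $\fb(\lambda)$ is the subshape whose rows $2i-1$ and $2i$ both have length $2\lfloor\lambda_{2i}/2\rfloor$. A {\bf fourling shape} is a shape equal to its fourling body. The squares of $\lambda$ outside $\fb(\lambda)$ form the {\bf strip}. We write $\hs(\lambda)$ and $\vs(\lambda)$ for the largest number of disjoint horizontal, respectively vertical, dominoes in the strip. Equivalently, these count the white strip squares in odd, respectively even, rows. The {\bf leading row} is the highest row that meets the strip. Its index is odd and its first strip square is black. Both the fourling body and the index of the leading row are determined by the black squares of $\lambda$.

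We need three facts from \cite[lemma~4.1, proposition~6.6, lemma~5.2]{sjo}.
\begin{itemize}
\item[(F1)] $I_\lambda$ is the signed count of the {\bf chess tableaux} on $\lambda$, the SYTs with odd entries in black squares and even entries in white squares. So $I_\lambda=0$ unless $\lambda$ is admissible.
\item[(F2)] $I_{\lambda'}=(-1)^{|\fb(\lambda)|/4}I_\lambda$.
\item[(F3)] Row insertion of a number $a$ into a tableau multiplies the sign by $(-1)^{l+w+u}$. Here $l$ counts the entries less than $a$, $u$ counts the squares in the rows above the new square, and $w$ is $1$ if that square is white and $0$ if it is black.
\end{itemize}

A {\bf domino tableau} $T$ on an admissible shape is a tiling of the squares outside the core by dominoes with positive integer labels. From one domino to the next, the labels increase weakly along rows and strictly down columns. A vertical domino in an even column has sign $-1$, and all other dominoes have sign $+1$. Put
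\[
\Gamma_\lambda(x)=\sum_T\ \prod_{d\in T}{\rm sign}(d)\,x_{{\rm label}(d)}.
\]
The next lemma is due to White \cite{white}; see also \cite[section~3]{stanley}.

\begin{lemma}\label{lemma:white}
If $\lambda$ is an admissible $n$-shape and $m=\lfloor n/2\rfloor$, then $I_\lambda$ is the coefficient of $x_1\cdots x_m$ in $\Gamma_\lambda$.
\end{lemma}
\begin{proof}
Among the pairs $\{n,n-1\},\{n-2,n-3\},\ldots$, switch the first whose entries are not neighbours. This cancels all SYTs except those where each pair fills a domino. Adding the two largest entries as a horizontal domino preserves the sign, and adding them as a vertical domino in column $c$ multiplies it by $(-1)^{c-1}$.
\end{proof}

Finally, let
\[
\Omega=\prod_{1\le i<j\le\ell}\frac{1-y_j/y_i}{1+y_j/y_i},
\]
each factor expanded in powers of $y_j/y_i$. For $\mu\in\Z^\ell$ with sum $m\geq0$, define
\[
g^\mu=[y^\mu]\,\Omega\,(y_1+\cdots+y_\ell)^m,\qquad
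Q_\mu(x)=[y^\mu]\,\Omega\prod_{i,j}\frac{1+x_jy_i}{1-x_jy_i}.
\]
Trailing zeros of $\mu$ can be dropped, and both expressions vanish if $\mu_\ell<0$. If $\mu_1>\cdots>\mu_\ell>0$, then $Q_\mu$ is Schur's $Q$-function and
\begin{equation}\label{eq:schur}
g^\mu=\frac{m!}{\mu_1!\cdots\mu_\ell!}\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}
\end{equation}
is the number of shifted standard tableaux of shape $\mu$ \cite[III.8]{mac}.

\section{Sj\"ostrand's theorem and our results}
\noindent
Let $\C(D,s,h,v)$ be the class of shapes $\lambda$ with $\fb(\lambda)=D$, $s$ strip squares, $\hs(\lambda)=h$ and $\vs(\lambda)=v$. Its members are admissible exactly when $h+v=\lfloor s/2\rfloor$. We say that a set of shapes {\bf vanishes} if the sum of their imbalances is zero.

\begin{theo}[Sj\"ostrand {\cite[theorem~3.3]{sjo}}]\label{theo:sjo}
If $D$ is a non-empty fourling shape, then $\C(D,s,h,v)$ vanishes.
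\end{theo}
\noindent
This sharpens a conjecture of Stanley \cite{stanley}, first proved by Lam \cite{lam}, in which only the size of $D$ is fixed. Stanley's identities have since been extended to skew shapes \cite{sjoskew,kim} and to signed differential posets \cite{lamdiff}. We know of no earlier subdivision of the classes in theorem~\ref{theo:sjo}, which is one of the problems posed in \cite[section~7]{sjo}.

For $s>0$, divide $\C(D,s,h,v)$ into $\Ce(D,s,h,v)$ and $\Co(D,s,h,v)$ according to the parity of the length of the leading row.

\begin{theo}\label{theo:halves}
If $D$ is a non-empty fourling shape and $s>0$ is even, then $\Ce(D,s,h,v)$ and $\Co(D,s,h,v)$ both vanish.
\end{theo}

A vanishing set is {\bf minimal} if no non-empty proper subset vanishes. The next theorem says that theorem~\ref{theo:halves} for even $s$, together with theorem~\ref{theo:sjo} for odd $s$, is optimal for every admissible choice of $s$, $h$ and $v$.

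\begin{theo}\label{theo:optimal}
Let $s>0$ and $h+v=\lfloor s/2\rfloor$. The following holds for $D=(2a,2a)$ whenever $a$ is large enough.
\begin{enumerate}
\item[(a)] If $s$ is even, then $\Ce(D,s,h,v)$ and $\Co(D',s,h,v)$ are minimal.
\item[(b)] If $s$ is odd, then $\C(D,s,h,v)$ is minimal if $h\le v$, and $\C(D',s,h,v)$ is minimal if $h\geq v$.
\end{enumerate}
\end{theo}
\noindent
Minimality for every $D$ is false, as the table in the introduction shows. There are also vanishing sets that cut across the two halves, and in these one may even fix all black squares.

\begin{theo}\label{theo:local}
Let $n$ and $r$ be positive even integers, $B$ a set of black squares and $v\geq0$. Consider the $n$-shapes $\lambda$ with $\vs(\lambda)=v$ whose black squares are exactly those in $B$. Those for which $\lambda_1+\cdots+\lambda_r$ is odd, and whose strip contains no vertical domino in rows $r$ and $r+1$, form a vanishing set.
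\end{theo}
\noindent
An example is the pair $(6,5,1)$, $(5,4,2,1)$, with $r=2$.

We turn to the formula, which answers another problem from \cite[section~7]{sjo}. White \cite{white} evaluated $I_\lambda$ for rectangles and for shapes whose 2-quotient is a pair of rectangles. For rectangles it is, up to sign, the degree of a real Wronski map \cite{eg}. Stanley \cite{stanley} treated shapes with at most three rows.

Let $\ell=2k+1$ be odd. For $1\le r\le\ell$ consider the elementary symmetric polynomials
\[
e_j^{(r)}=e_j(y_1,\ldots,y_{r-1},-y_{r+1},\ldots,-y_\ell).
\]
For $A\subseteq\{1,\ldots,\ell\}$ define, with rows in increasing order of $r$,
\[
\Delta_A=\begin{cases}
\det\bigl(e_1^{(r)},e_3^{(r)},\ldots,e_{2k-1}^{(r)}\bigr)_{r\in A}&\text{if }|A|=k,\\[1mm]
\det\bigl(1,e_1^{(r)},e_3^{(r)},\ldots,e_{2k-1}^{(r)}\bigr)_{r\in A}&\text{if }|A|=k+1.
\end{cases}
\]
This polynomial is homogeneous of degree $k^2$. For $\lambda\in\Z^\ell$ put
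\[
\beta_i=\lambda_i+\ell-i,\qquad A(\lambda)=\{i:\beta_i\text{ is odd}\},\qquad
b(\lambda)=\bigl(\lfloor\beta_i/2\rfloor\bigr)_{i=1}^{\ell}.
\]
If $\lambda$ is a shape, then $|A(\lambda)|-k$ is its excess. Whenever $|A(\lambda)|\in\{k,k+1\}$ we set
\[
P_\lambda=(-1)^{\sum_i\binom i2\lambda_i}\,\Delta_{A(\lambda)}.
\]
Note that $P_\lambda$ depends only on the parities of the $\lambda_i$. For an admissible $n$-shape, the entries of $b(\lambda)$ sum to $\lfloor n/2\rfloor+k^2$.

\begin{theo}\label{theo:formula}
Let $\lambda$ be an admissible $n$-shape with at most $\ell$ rows, $\ell$ odd. Then
\[
I_\lambda=[y^{b(\lambda)}]\;P_\lambda\,\Omega\,(y_1+\cdots+y_\ell)^{\lfloor n/2\rfloor}.
\]
More generally,
\[
\Gamma_\lambda(x)=[y^{b(\lambda)}]\;P_\lambda\,\Omega\prod_{i,j}\frac1{1-x_jy_i}.
\]
\end{theo}

Write $f(x/x)$ for the image of a symmetric function $f$ under the substitution $p_{2i-1}\mapsto2p_{2i-1}$, $p_{2i}\mapsto0$ of power sums. It sends $\prod_j(1-x_jy)^{-1}$ to $\prod_j(1+x_jy)/(1-x_jy)$, so we get the following at once.

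\begin{coro}\label{coro:eg}
If $P_\lambda=\sum_\gamma c_\gamma y^\gamma$, then
\[
I_\lambda=\sum_\gamma c_\gamma\,g^{b(\lambda)-\gamma}\qquad\text{and}\qquad
\Gamma_\lambda(x/x)=\sum_\gamma c_\gamma\,Q_{b(\lambda)-\gamma}(x).
\]
\end{coro}
\noindent
Eremenko and Gabrielov conjectured (see \cite[section~3]{stanley}) that, once the number of parts of $\lambda$ and their parities are fixed, $I_\lambda$ is a fixed integer combination of numbers $g^{(\lambda+\delta)/2}$ with fixed integer vectors $\delta$. Stanley \cite[conjecture~3.6]{stanley} conjectured the same for $\Gamma_\lambda(x/x)$ and $Q$-functions; our $\Gamma_\lambda$ is his $(-1)^{r(\lambda)}G_\lambda$. The corollary proves both conjectures and gives the coefficients. (For an even number of parts, append a zero part and put $y_\ell=0$.) When $\mu$ is not a strict partition, Stanley offers only a tentative meaning of $g^\mu$ and $Q_\mu$. We use the standard extension given in section~2.

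For $\ell=3$ the polynomials are as follows.
\[
\begin{array}{c|c@{\qquad}c|c}
\lambda\bmod2&P_\lambda&\lambda\bmod2&P_\lambda\\ \hline
000&y_1-y_3&100&y_1+y_2\\
110&y_2+y_3&001&-y_2-y_3\\
011&y_1+y_2&111&y_1+2y_2+y_3
\end{array}
\]
Thus $b(6,5,1)=(4,3,0)$ and $I_{(6,5,1)}=g^{(3,3)}+g^{(4,2)}=0+5$.

\medskip\noindent{\bf Remark.}
Two of the sample expansions in the arXiv version of \cite{stanley} differ from ours by one term. They lack $2g^{(a+1,b,c)}$ for $(2a+1,2b+1,2c+1)$, and $-g^{(a,b+1,c,d-1)}$ for $(2a,2b,2c,2d)$. The values $I_{(3,1,1)}=2$ and $I_{(4,4,2,2)}=0$ show that these terms are needed.
\medskip

Ruskey \cite{ruskey} asked which shapes are sign-balanced. When the number of rows is fixed, the formula shows that the colouring is almost always the only reason.

\begin{theo}\label{theo:density}
Fix $r\geq2$. The number of admissible $n$-shapes with $r$ rows is of order $n^{r-1}$, and only $O(n^{r-2})$ of them are sign-balanced.
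\end{theo}

Section~\ref{sec:toggle} proves theorems~\ref{theo:halves} and~\ref{theo:local}. Section~\ref{sec:formula}, which is independent of it, proves theorems~\ref{theo:formula} and~\ref{theo:density}. In section~\ref{sec:optimal} we use the formula to prove theorem~\ref{theo:optimal}.

\section{White toggles and theorems~\ref{theo:halves} and~\ref{theo:local}}\label{sec:toggle}
\noindent
Fix an even $n>0$ and a set $B$ of black squares, and let $\B_j$ be the set of $j$-shapes whose black squares are exactly those in $B$. We assume that $|B|=n/2$, since otherwise all shapes in $\B_n$ are sign-balanced. Put
\[
\pi_i(\lambda)=(-1)^{\lambda_1+\cdots+\lambda_i},\qquad \pi_0(\lambda)=1.
\]
The {\bf toggle} $\lambda^i$ is obtained by increasing $\lambda_i$ by one if $\lambda_i+i$ is even, and decreasing it by one otherwise. This adds or removes a white square.

Rows $i$ and $i+1$ are {\bf tied} if $\lambda_i=\lambda_{i+1}$ and $\lambda_i+i$ is odd. Tied pairs are disjoint, and $\lambda^i$ is a shape if and only if row $i$ belongs to no tied pair. Being tied depends only on $B$. Indeed, it means that for some $c\geq0$ with $i+c$ odd we have $(i,c+1)\notin B$, and either $c=0$ or $(i+1,c)\in B$.

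\begin{lemma}\label{lemma:relations}
With sums taken over all $i$ such that $\mu^i\in\B_n$,
\begin{align}
\sum_i\pi_{i-1}(\mu)I_{\mu^i}&=0\qquad\text{for }\mu\in\B_{n-1},\label{eq:down}\\
\sum_i(-1)^{i-1}\pi_{i-1}(\mu)I_{\mu^i}&=0\qquad\text{for }\mu\in\B_{n+1}.\label{eq:up}
\end{align}
\end{lemma}
\begin{proof}
Let $\mu\in\B_{n-1}$. Choose $a\in\{1,\ldots,n\}$ and a tableau on $\mu$ with the other numbers as entries, and insert $a$. Every SYT on a shape obtained by adding a square to $\mu$ arises exactly once. Adding a black square gives an inadmissible shape. So by (F3), the left side of (\ref{eq:down}) equals $-\sum_{a=1}^n(-1)^{a-1}I_\mu=0$.

Let $\mu\in\B_{n+1}$. Extending a chess tableau on $\mu^i$ to $\mu$ by the entry $n+1$ multiplies its sign by $(-1)^{\mu_{i+1}+\mu_{i+2}+\cdots}=(-1)^i\pi_{i-1}(\mu)$, because $n+1$ and $\mu_i+i$ are odd. In the resulting tableaux, $n$ and $n+1$ both lie in white squares. Switching them is a sign-reversing involution, and (\ref{eq:up}) follows from (F1).
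\end{proof}
\noindent
These relations can also be read off from the signed up and down operators in \cite{stanley,lamdiff}. The telescoping sum below is related to the pairing of corners in \cite{lamdiff}.

\begin{propo}\label{propo:cut}
Suppose that rows $r$ and $r+1$ are not tied. Let $p,q$ be indeterminates and
\[
S_\pm=\sum_{\lambda\in\B_n,\ \pi_r(\lambda)=\pm1}p^{\hs(\lambda)}q^{\vs(\lambda)}I_\lambda.
\]
If $r$ is odd then $qS_+=pS_-$. If $r$ is even then $S_-=0$.
\end{propo}
\begin{proof}
Write $w(\lambda)=p^{\hs(\lambda)}q^{\vs(\lambda)}$. Adding a white square multiplies $w$ by $p$ in an odd row and by $q$ in an even row. Multiply (\ref{eq:down}) by $pq\,w(\mu)$ and (\ref{eq:up}) by $w(\mu)$. For $\lambda\in\B_n$, the coefficient of $w(\lambda)I_\lambda$ in the relation belonging to $\mu=\lambda^i$ is then
\[
t_i=\begin{cases}p\,\pi_{i-1}(\lambda)&\text{if $\lambda_i$ is odd},\\
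(-1)^{i-1}q\,\pi_{i-1}(\lambda)&\text{if $\lambda_i$ is even}.\end{cases}
\]
Use this formula to define $t_i$ for all $i$. With $\phi_i=(p+(-1)^iq)/2$ we have
\[
t_i=\phi_{i-1}\pi_{i-1}(\lambda)-\phi_i\pi_i(\lambda).
\]
In particular $t_i+t_{i+1}=0$ for a tied pair, so tied pairs may be included freely in sums of the $t_i$.

Now add the relations for all $\mu\in\B_{n-1}\cup\B_{n+1}$ with $\pi_r(\mu)=1$, and let $N$ be large and even. If $\pi_r(\lambda)=1$, the toggles that contribute are those with $i>r$, and they give $t_{r+1}+\cdots+t_N=\phi_r-\phi_0$. If $\pi_r(\lambda)=-1$, we get $t_1+\cdots+t_r=\phi_0+\phi_r$. Neither range separates a tied pair. Hence
\[
(\phi_r-\phi_0)S_++(\phi_0+\phi_r)S_-=0.
\]
This reads $-qS_++pS_-=0$ for odd $r$, and $(p+q)S_-=0$ for even $r$.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:halves}]
Let $S^{\rm even}$ and $S^{\rm odd}$ be the sums of $p^{\hs(\lambda)}q^{\vs(\lambda)}I_\lambda$ over the shapes with body $D$ and $s$ strip squares whose leading row has even, respectively odd, length. Group these shapes by their black squares. In each group let $r$ be the index of the leading row. Then $r$ is odd, rows $r$ and $r+1$ are not tied, and $\pi_r(\lambda)=(-1)^{\lambda_r}$. Summing proposition~\ref{propo:cut} over the groups gives $qS^{\rm even}=pS^{\rm odd}$. By theorem~\ref{theo:sjo} we also have $S^{\rm even}+S^{\rm odd}=0$. So both polynomials are zero.
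\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:local}]
For even $r$, rows $r$ and $r+1$ are tied exactly when the strip contains a vertical domino in those rows. In that case the set is empty. Otherwise, put $p=1$ and take the coefficient of $q^v$ in $S_-=0$.
\end{proof}

\section{Straightening and theorems~\ref{theo:formula} and~\ref{theo:density}}\label{sec:formula}
\noindent
Two ideas from elsewhere lie behind this section. Lascoux, Leclerc and Thibon \cite{llt} obtain ribbon tableaux by letting symmetric polynomials act on the $q$-wedges of \cite{kms}, and lemmas~\ref{lemma:straighten} and~\ref{lemma:pieri} are a version of this for dominoes at $q=\sqrt{-1}$. The determinant $\Delta_A$ was suggested by the same specialisation of the solution of the quantum Knizhnik--Zamolodchikov equation in \cite{rsz}. Our proofs do not depend on those papers.

Let
\[
F_r(z)=\prod_{j<r}(z+y_j)\prod_{j>r}(z-y_j)=\sum_je_j^{(r)}z^{2k-j}.
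\]
Row $r$ of $\Delta_A$ lists the coefficients of the odd powers of $z$ in $F_r$, preceded by that of $z^{2k}$ if $|A|=k+1$. Fix $i<\ell$ and put $C(z)=\prod_{j<i}(z+y_j)\prod_{j>i+1}(z-y_j)$. Then
\begin{equation}\label{eq:F}
F_i=(z-y_{i+1})C,\qquad F_{i+1}=(z+y_i)C,
\end{equation}
and every other $F_r$ is symmetric in $y_i$ and $y_{i+1}$. Call a polynomial {\bf $i$-null} if it is $y_i+y_{i+1}$ times a polynomial symmetric in $y_i$ and $y_{i+1}$.

\begin{lemma}\label{lemma:null}
Let $|A|\in\{k,k+1\}$.
\begin{enumerate}
\item[(a)] If $A$ contains both or neither of $i$ and $i+1$, then $\Delta_A$ is $i$-null.
\item[(b)] If $A$ contains $i$ but not $i+1$, and $A^*$ is $A$ with $i$ replaced by $i+1$, then $\Delta_{A^*}-\Delta_A$ and $y_i\Delta_A+y_{i+1}\Delta_{A^*}$ are $i$-null.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq:F}),
\[
F_{i+1}-F_i=(y_i+y_{i+1})C,\qquad y_iF_i+y_{i+1}F_{i+1}=(y_i+y_{i+1})zC.
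\]
This proves (b). If $A$ contains both indices, $\Delta_A$ is $y_i+y_{i+1}$ times the determinant with $zC,C$ in place of $F_i,F_{i+1}$. If it contains neither, $\Delta_A$ is symmetric in $y_i,y_{i+1}$. Moreover, when $y_i=-y_{i+1}=t$, each $F_r$ with $r\in A$ satisfies $F_r(t)-F_r(-t)=0$. This is a linear dependence among the columns, so $y_i+y_{i+1}$ divides $\Delta_A$.
\end{proof}

\begin{lemma}\label{lemma:reduce}
Suppose that $A$ contains exactly one of $i$ and $i+1$. At $y_i=-y_{i+1}=t$,
\[
\Delta_A=(-1)^{|\{r\in A\,:\,r>i+1\}|}\,C(t)\,\bar\Delta,
\]
where $\bar\Delta$ is the determinant belonging to $A\setminus\{i,i+1\}$ in the other $\ell-2$ variables.
\end{lemma}
\begin{proof}
Write the odd part of $F_r$ as $z\bigl((z^2-t^2)G_r(z^2)+c_r\bigr)$. By unitriangular column operations, we may replace its coefficients by those of $G_r$ followed by $c_r$. For $r\neq i,i+1$ we have $F_r=(z^2-t^2)\bar F_r$, with $\bar F_r$ formed from the other variables. So $c_r=0$ and $zG_r(z^2)$ is the odd part of $\bar F_r$. The remaining row has $F_r=(z+t)C$ and $c_r=(F_r(t)-F_r(-t))/2t=C(t)$. Expand along the last column.
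\end{proof}

For $\lambda\in\Z^\ell$ with $|A(\lambda)|\in\{k,k+1\}$ and a symmetric polynomial $f$ in $y_1,\ldots,y_\ell$, define
\[
J_\lambda(f)=[y^{b(\lambda)}]\,P_\lambda\,\Omega\,f.
\]

\begin{lemma}\label{lemma:straighten}
\mbox{}
\begin{enumerate}
\item[(a)] If $\beta_\ell<0$, or if $\beta_i=\beta_{i+1}$ for some $i$, then $J_\lambda=0$.
\item[(b)] If $(\lambda_i,\lambda_{i+1})=(c-2,c)$ and $\mu$ is obtained by replacing these entries by $(c-1,c-1)$, then $J_\lambda=(-1)^{c-1}J_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
No negative power of $y_\ell$ occurs in $\Omega$, which settles the case $\beta_\ell<0$. If $P$ is $i$-null, then $P\Omega f$ is antisymmetric in $y_i,y_{i+1}$: the factor $y_i+y_{i+1}$ turns one factor of $\Omega$ into $y_i-y_{i+1}$, and exchanging the two variables permutes the others. Thus $[y^b]P\Omega f=0$ whenever $b_i=b_{i+1}$. With lemma~\ref{lemma:null}(a), this proves (a).

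In (b), let $t=c-2+\ell-i$. Then $(\beta_i,\beta_{i+1})$ is $(t,t+1)$ for $\lambda$ and $(t+1,t)$ for $\mu$. We use the notation of lemma~\ref{lemma:null}(b).

If $t=2u$, then $A(\lambda)=A^*$ and $A(\mu)=A$, and $(b_i,b_{i+1})=(u,u)$ for both. We take $P=\Delta_{A^*}-\Delta_A$.

If $t=2u-1$, then $A(\lambda)=A$ and $A(\mu)=A^*$, and $(b_i,b_{i+1})$ is $(u-1,u)$ for $\lambda$ and $(u,u-1)$ for $\mu$. We take $P=y_i\Delta_A+y_{i+1}\Delta_{A^*}$ and the exponents $(u,u)$.

In both cases
\[
[y^{b(\lambda)}]\Delta_{A(\lambda)}\Omega f=(-1)^t\,[y^{b(\mu)}]\Delta_{A(\mu)}\Omega f.
\]
The signs in $P_\lambda$ and $P_\mu$ differ by $(-1)^i$, and $t+i\equiv c-1\pmod2$.
\end{proof}

The {\bf index} of a domino is the larger of the values $c-r$ over its two squares $(r,c)$. Consider the free abelian group on the admissible shapes with at most $\ell$ rows, and extend $J_\lambda$ linearly in $\lambda$. Let $d_t\lambda$ be $\lambda$ with its removable domino of index $t$ taken away, multiplied by the sign of that domino. If there is no such domino, let $d_t\lambda=0$. Following Fomin and Greene \cite{fg}, put
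\[
E_r=\sum_{t_1<\cdots<t_r}d_{t_r}\cdots d_{t_1},\qquad
H_r=\sum_{t_1\geq\cdots\geq t_r}d_{t_r}\cdots d_{t_1}.
\]

\begin{lemma}\label{lemma:pieri}
For the elementary and complete symmetric polynomials $e_r$ and $h_r$,
\[
J_\lambda(e_rf)=J_{E_r\lambda}(f),\qquad J_\lambda(h_rf)=J_{H_r\lambda}(f).
\]
\end{lemma}
\begin{proof}
Removing a domino of index $\beta_i-\ell$ amounts to replacing $\beta_i$ by $\beta_i-2$ and sorting. This is possible if $\beta_i-2$ is nonnegative and is not among the $\beta_j$. The domino is vertical, in column $\lambda_i$, exactly when $\beta_{i+1}=\beta_i-1$.

By definition, $J_\lambda(e_rf)$ is the sum of $J_\nu(f)$ over all $\nu$ obtained by subtracting $2$ from $r$ different entries of $\lambda$. Treat these entries one by one, from the bottom row upwards. If a lowered number $\beta_i-2$ is followed by $\beta_i-1$, exchange the two by lemma~\ref{lemma:straighten}(b). This produces the sign of the vertical domino. If the lowered number is now negative, it stands last and the term is zero by lemma~\ref{lemma:straighten}(a). The term is also zero if the lowered number equals its successor. Otherwise we have removed a domino. Every sequence of removals with increasing indices arises exactly once, which proves the first identity.

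The series $\sum_r H_rz^r$ and $\sum_r E_r(-z)^r$ are the products of the factors $(1-zd_t)^{-1}$ and $1-zd_t$ in opposite orders. Hence $\sum_i(-1)^iH_{r-i}E_i=0$ for $r>0$. Since also $\sum_i(-1)^ie_ih_{r-i}=0$, the second identity follows by induction on $r$.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:formula}]
We first show that $J_\emptyset(1)=J_{(1)}(1)=1$. This is clear for $\ell=1$. If $\ell\geq3$ and $\lambda_{\ell-1}=\lambda_\ell=0$, then $b_{\ell-1}=b_\ell=0$, so we may put $y_\ell=0$ and then $y_{\ell-1}=0$. This turns $\Omega$ into the series for $\ell-2$ variables. By lemma~\ref{lemma:reduce}, it turns $P_\lambda$ into
\begin{equation}\label{eq:stable}
y_1\cdots y_{\ell-2}\;P_{(\lambda_1,\ldots,\lambda_{\ell-2})}.
\end{equation}
Passing from $\ell$ to $\ell-2$ also lowers every remaining $b_i$ by one, so the claim follows by induction.

Since $d_t^2=0$, the indices in $H_r$ decrease strictly. Of two dominoes removed in succession, the second has smaller index if and only if it lies entirely to the left of the first. Thus $H_r$ removes, from right to left, $r$ dominoes no two of which meet the same column. These are the possible sets of $r$ dominoes carrying the largest label of a domino tableau.

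Consequently, if $m_1+m_2+\cdots=\lfloor n/2\rfloor$, lemma~\ref{lemma:pieri} shows that $J_\lambda(h_{m_1}h_{m_2}\cdots)$ is the coefficient of $x_1^{m_1}x_2^{m_2}\cdots$ in $\Gamma_\lambda$. In all other degrees both are zero. As $\prod_i(1-x_jy_i)^{-1}=\sum_rh_rx_j^r$, this is the formula for $\Gamma_\lambda$. The formula for $I_\lambda$ follows by lemma~\ref{lemma:white}.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:density}]
The shapes in which all parts except possibly the first are even are admissible, so the number of admissible shapes has order $n^{r-1}$.

Next we claim that $\Delta_A$ is non-zero, even after putting $y_\ell=0$. For $\ell=1$ it equals $1$. For $\ell\geq3$, choose $i$ such that $A$ contains exactly one of $i$ and $i+1$. Lemma~\ref{lemma:reduce}, with $t=0$ if $i+1=\ell$, gives the claim by induction.

Fix admissible parities for the $r$ parts, and let $\ell\in\{r,r+1\}$ be odd. Let $P=\sum c_\gamma y^\gamma\neq0$ be $P_\lambda$, with $y_\ell=0$ if $\ell>r$. Now $\lambda$ is determined by $b=(b_1,\ldots,b_r)$. For all but $O(n^{r-2})$ shapes, every $b-\gamma$ that occurs is strictly decreasing and positive. For these, corollary~\ref{coro:eg} and (\ref{eq:schur}) give
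\[
\frac{b_1!\cdots b_r!}{\lfloor n/2\rfloor!}\,I_\lambda
=\sum_\gamma c_\gamma\prod_i\frac{b_i!}{(b_i-\gamma_i)!}
\prod_{i<j}\frac{b_i-\gamma_i-b_j+\gamma_j}{b_i-\gamma_i+b_j-\gamma_j}.
\]
The right side is a fixed rational function of $b$. It is non-zero, since its leading homogeneous part is $P(b)\prod_{i<j}(b_i-b_j)/(b_i+b_j)$. Its numerator therefore vanishes identically on only finitely many of the hyperplanes $\sum_ib_i=\lfloor n/2\rfloor+k^2$. On each of the others it has $O(n^{r-2})$ integer zeros with coordinates of size $O(n)$.
\end{proof}

\section{The proof of theorem~\ref{theo:optimal}}\label{sec:optimal}
\noindent
A shape with fourling body $D=(2a,2a)$ has the form
\[
\lambda=(2a+u_1,\,2a+u_2,\,\rho),\qquad u_2\in\{0,1\},\quad u_1\geq u_2,
\]
where $\rho$ is a hook or is empty. Once $2a>s$, the triples $(u_1,u_2,\rho)$ that occur in a given class do not depend on $a$. The excess of $\lambda$ is that of $\rho$ plus $(u_1\bmod 2)-u_2$. A hook has excess $1$ if its row and column both have odd length, $-1$ if both have even length, and $0$ otherwise.

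Fix a triple for which $\lambda$ and $\rho$ are both admissible, and take $\ell=2k+1\geq3$ large enough. Let $\Omega^*$ be $\Omega$ without the factor for the pair $(1,2)$. For $f$ symmetric in $y_3,\ldots,y_\ell$ put
\[
K_\rho(f)=(y_1y_2)^{1-k}\,[y_3^{b_3}\cdots y_\ell^{b_\ell}]\;P_\lambda\,\Omega^*f,\qquad K_\rho=K_\rho(1).
\]
Then $K_\rho$ is a homogeneous Laurent polynomial in $y_1,y_2$ of degree $1-\lfloor|\rho|/2\rfloor$. It depends only on $\rho$ and the parities of $u_1,u_2$; independence of $\ell$ follows from (\ref{eq:stable}). We need these values:
\[
\begin{array}{c|l}
(u_1,u_2)\bmod2&\\ \hline
(0,0)&K_\emptyset=y_1,\quad K_{(1)}=-y_2,\\
&K_{(3)}=1+2y_2/y_1,\quad K_{(1,1,1)}=y_2/y_1\\
(1,1)&K_\emptyset=y_2,\quad K_{(1)}=y_1+2y_2\\
(1,0)&K_\emptyset=y_1+y_2,\quad K_{(1,1)}=-(y_1+y_2)^2/(y_1y_2)\\
(0,1)&K_{(1)}=y_1+y_2
\end{array}
\]
All but two come from the table for $\ell=3$. For $K_{(1,1)}$ and $K_{(1,1,1)}$ take $\ell=5$. Then $(b_3,b_4,b_5)=(1,1,0)$, and at $y_5=0$ the polynomials $P_\lambda$ are, respectively,
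\begin{align*}
-\Delta_{\{1,2,3\}}&=(y_1+y_2)(y_1+y_3)(y_2+y_3)y_4,\\
-\Delta_{\{2,3,5\}}&=-(y_2+y_3)\bigl(y_1(y_2+y_4)(y_3+2y_4)+(y_1+y_2)y_3y_4\bigr).
\end{align*}

Let $N(\rho/\sigma)$ be the number of ways to get from $\rho$ to a shape $\sigma$ by removing dominoes one at a time, and put
\[
L(\lambda)=y_1^{-1-\lfloor u_1/2\rfloor}\,y_2^{-u_2}\sum_\sigma\frac{N(\rho/\sigma)}{(|\rho/\sigma|/2)!}\,K_\sigma.
\]
This Laurent polynomial does not depend on $a$. Define a linear map $\theta$ from Laurent polynomials to rational functions of $a$ by
\[
\theta(y_1^{-i}y_2^{-i'})=\frac{2a\,(i-i')}{2a+i+i'}\cdot\frac{a!^2}{(a+i)!\,(a+i')!}.
\]
As $a\to\infty$,
\begin{equation}\label{eq:asym}
\theta(y_1^{-i}y_2^{-i'})=\frac{i-i'}{a^{i+i'}}\Bigl(1-\frac{i(i+2)+i'(i'+2)}{2a}+O(a^{-2})\Bigr).
\end{equation}

\begin{lemma}\label{lemma:tworows}
For large $a$ we have $I_\lambda=\dfrac{m!}{2a\cdot a!^2}\,\theta(L(\lambda))$, where $m=\lfloor|\lambda|/2\rfloor$.
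\end{lemma}
\begin{proof}
The proofs of lemmas~\ref{lemma:straighten} and~\ref{lemma:pieri} apply to $K_\rho(f)$, using only the rows $i\geq3$. All dominoes in a hook have sign $+1$. Hence $K_\rho((y_3+\cdots+y_\ell)^j)$ is the sum of $N(\rho/\sigma)K_\sigma$ over all $\sigma$ with $|\rho/\sigma|=2j$. In theorem~\ref{theo:formula}, expand
\[
\frac{(y_1+\cdots+y_\ell)^m}{m!}=\sum_j\frac{(y_1+y_2)^{m-j}}{(m-j)!}\,\frac{(y_3+\cdots+y_\ell)^j}{j!}.
\]
We have $b_1-k+1=a+1+\lfloor u_1/2\rfloor$ and $b_2-k+1=a+u_2$. So a monomial $y_1^{-i}y_2^{-i'}$ of $L(\lambda)$ contributes $g^{(a+i,a+i')}/(2a+i+i')!$ to $I_\lambda/m!$. Finally, the definition of $g$ gives $g^{(p,q)}=(p-q)(p+q-1)!/(p!\,q!)$ for all $p,q>0$.
\end{proof}

\begin{lemma}\label{lemma:residue}
If $\theta(L)=0$, then no odd power of $t$ occurs in $L|_{y_1=t,\,y_2=-t}$.
\end{lemma}
\begin{proof}
Let $d$ be odd. The function $\theta(y_1^{-i}y_2^{-i'})$ has a pole at $a=-d/2$ if and only if $i+i'=d$, and the pole is simple. Replacing $(i,i')$ by $(i+1,i'-1)$ multiplies the residue by
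\[
\frac{i-i'+2}{i-i'}\cdot\frac{-d/2+i'}{-d/2+i+1}=-1.
\]
So the residue of $\theta(L)$ is a non-zero multiple of the coefficient of $t^{-d}$.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:optimal}(a)]
Suppose that $s$ is even, $u_1>0$, and $\lambda$ and $\rho$ are admissible. The terms of highest degree in $L(\lambda)$ come from the core of $\rho$. For $(u_1,u_2)\equiv(0,0)$, $(1,1)$ and $(0,1)$ they form a positive multiple of
\[
y_1^{-u_1/2},\qquad y_1^{-(u_1+1)/2},\qquad y_1^{-u_1/2}(y_1^{-1}+y_2^{-1}),
\]
respectively. The corresponding sums of the numbers $i-i'$ in (\ref{eq:asym}) are $u_1/2$, $(u_1+1)/2$ and $u_1$. Hence $I_\lambda>0$ for large $a$.

In $\Ce(D,s,h,v)$, a shape with $u_1>0$ has $u_1$ even, so $\rho$ is admissible and $I_\lambda>0$. There is at most one shape with $u_1=0$, namely the one with $\rho=(2h,1^{2v})$. Every non-empty vanishing subset must contain this shape. The complement of a vanishing subset also vanishes, so the class is minimal.

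By (F2) we may replace $\Co(D',s,h,v)$ by the set of conjugate shapes. There $\rho$ is empty or has a first column of odd length, so it is admissible. Again at most one shape has $u_1=0$, and the same argument applies.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:optimal}(b)]
By (F2) we may assume that $h\le v$. If $v=0$, the class consists of $(2a+1,2a)$ and $(2a,2a,1)$, whose imbalances are non-zero by lemma~\ref{lemma:tworows}. So let $v\geq1$. With $\alpha=h-j$, the class consists of the shapes
\begin{align*}
X_j&=(2a+2j,\ 2a,\ 2\alpha+1,\ 1^{2v}),&&0\le j\le h,\\
Y_j&=(2a+2j-1,\ 2a+1,\ 2\alpha+3,\ 1^{2v-2}),&&1\le j\le h+1,\\
Z_j&=(2a+2j+1,\ 2a,\ 2\alpha+1,\ 1^{2v-1}),&&0\le j\le h,\\
W_j&=(2a+2j+1,\ 2a,\ 2\alpha,\ 1^{2v}),&&0\le j\le h-1.
\end{align*}
We call $j$ the level. With dots for terms of lower degree, the table gives
\begin{align*}
L(X_j)&=\frac{y_1^{-j-1}}{\alpha!\,v!}\Bigl(-y_2+\alpha+(2\alpha+v)\frac{y_2}{y_1}+\cdots\Bigr),\\
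L(Y_j)&=\frac{y_1^{-j}}{(\alpha+1)!\,(v-1)!}\Bigl(\frac{y_1}{y_2}+2+\cdots\Bigr),\\
L(Z_j)&=\frac{y_1^{-j-1}}{\alpha!\,v!}\Bigl(\frac{v}{\alpha+v}(y_1+y_2)-v\frac{(y_1+y_2)^2}{y_1y_2}+\cdots\Bigr),\\
L(W_j)&=\frac{y_1^{-j-1}}{\alpha!\,v!}\Bigl(\frac{\alpha}{\alpha+v}(y_1+y_2)+\cdots\Bigr).
\end{align*}
By lemma~\ref{lemma:null}(a), $L(Z_j)$ and $L(W_j)$ are divisible by $y_1+y_2$.

Suppose that the class fails to be minimal for infinitely many $a$. It has a fixed finite number of subsets, so some non-empty proper subset $S$ vanishes for infinitely many $a$. Then $L=\sum_{\lambda\in S}L(\lambda)$ satisfies $\theta(L)=0$ identically. Passing to the complement if necessary, we assume that $X_0\notin S$.

Let $j$ be the least level in $S$, and keep $\alpha=h-j$. By (\ref{eq:asym}), only shapes of level $j$ contribute to the coefficient of $a^{-j}$ in $\theta(L)$. All these contributions are positive except that of $X_j$. So $X_j\in S$ and $1\le j\le h$. Multiplied by $\alpha!\,v!$, the contributions of $X_j$, $Y_j$, $Z_j$ and $W_j$ are
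\begin{equation}\label{eq:first}
-(j+2),\qquad\frac{(3j-2)v}{\alpha+1},\qquad\frac{(2j+2)v}{\alpha+v},\qquad\frac{(2j+2)\alpha}{\alpha+v}.
\end{equation}

At $y_1=t$, $y_2=-t$, only $X_j$ and $Y_j$ can contribute to the coefficient of $t^{-j}$ in $L$, and both contribute positively. By lemma~\ref{lemma:residue}, $j$ is even. Thus $j\geq2$ and $\alpha+1<v$. It follows that the second number in (\ref{eq:first}) exceeds $j+2$, that the fourth is less than $j+2$, and that the last two add up to more than $j+2$. So the members of $S$ of level $j$ are exactly $X_j$ and $Z_j$, and
\begin{equation}\label{eq:ratio}
\frac v{\alpha+v}=\frac{j+2}{2j+2}.
\end{equation}
In particular $\alpha\geq1$.

Apply lemma~\ref{lemma:residue} again, now to $t^{-j-1}$. Multiplied by $\alpha!\,v!$, the possible contributions are $-(\alpha+v)$ from $X_j$, $\alpha$ from $X_{j+1}$ and $v$ from $Y_{j+1}$. Hence $X_{j+1}$ and $Y_{j+1}$ both belong to $S$.

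Finally, consider the coefficient of $a^{-j-1}$ in $\alpha!\,v!\,\theta(L)$. By (\ref{eq:asym}) and (\ref{eq:ratio}), the four shapes known to be in $S$ contribute
\begin{align*}
X_j:&\quad\tfrac12(j+2)(j^2+4j+2)+(3j+7)\alpha+(j+3)v,\\
Z_j:&\quad-\tfrac12(j+2)^2(j+1)-4(j+1)v,\\
X_{j+1}:&\quad-(j+3)\alpha,\\
Y_{j+1}:&\quad(3j+1)v.
\end{align*}
Their sum is $\frac12j(j+2)+(2j+4)\alpha>0$. The only other possible contributions, from $Z_{j+1}$ and $W_{j+1}$, are positive. This contradicts $\theta(L)=0$.
\end{proof}

\section{Possible extensions}
\noindent
Some questions are left open.
\begin{itemize}
\item Theorem~\ref{theo:optimal} uses bodies with two rows or two columns. We do not know for which other bodies the classes are minimal.
\item Theorem~\ref{theo:density} is not a complete description of the sign-balanced shapes. Already for $(2a,2b,2c)$, that would require solving the Diophantine equation $g^{(a,b,c)}=g^{(a+1,b,c-1)}$.
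\item Theorem~\ref{theo:formula} gives a bounded number of terms when the number of rows is bounded. Can $I_\lambda$ be computed in time polynomial in $|\lambda|$ without such a bound?
\item The rules in lemma~\ref{lemma:straighten} are local. It would be interesting to find the polynomials that take the place of $\Delta_A$ for skew shapes.
\end{itemize}

\end{document}
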